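\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\mathsf{HH}}
\newcommand{\oa}{\overline{a}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Der}{\operatorname{Der}_E(A)}

\begin{document}

\title[First Hochschild cohomology via the center]{The first Hochschild cohomology of a class of special biserial algebras, via the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meinel, Nguyen, Pauwels, Redondo and Solotar described the first Hochschild cohomology of a family of self-injective special biserial algebras in terms of a subquotient of the Virasoro algebra. We give a short, self-contained proof of their theorem. The required embedding restricts a derivation to truncated polynomial subalgebras of the center and records one trace, so it preserves brackets by construction. The proof uses no projective resolution and works over every field.
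\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $\kk$ and integers $m\geq 3$ and $N\geq 1$. Let $Q$ be the quiver with vertex set $\ZZ/m\ZZ$ and with arrows $a_j:j\to j+1$ and $\oa_j:j+1\to j$ for each $j$. We write $e_j$ for the trivial path at $j$ and read paths from left to right. The algebra studied in this note is
$$A=A_N:=\kk Q/\langle a_ja_{j+1},\ \oa_{j+1}\oa_j,\ (a_j\oa_j)^N-(\oa_{j-1}a_{j-1})^N \mid j\in\ZZ/m\ZZ\rangle .$$
It is the Brauer graph algebra of an $m$-gon whose vertices all have multiplicity $N$.

Snashall and Taillefer \cite{ST} constructed a minimal bimodule resolution of $A$ and used it to find a basis and algebra generators of $\hh^\bullet(A)$ in every characteristic. Meinel, Nguyen, Pauwels, Redondo and Solotar \cite{MNPRS} then studied the Gerstenhaber bracket, assuming $2Nm\neq0$ in $\kk$. Their main theorem expresses the Lie algebra $\hh^1(A)$ through an $N$-dimensional subquotient $\fa_{N-1}$ of the Virasoro algebra. They read it off from tables of brackets. These tables rest on the resolution, basis and cup products of \cite{ST}, on the lifting method of Su\'arez-\'Alvarez \cite{S}, and on the Jacobi and Poisson identities.

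In degree one there is a more economical route. The parallel paths method of Strametz \cite{St} was extended beyond monomial algebras by Rubio y Degrassi, Schroll and Solotar \cite{RSS} and by Liu and Xing \cite{LX}. One chooses a reduction system or Gr\"obner basis, takes the first terms of the associated resolution, and transports the bracket to the resulting complex. One then finds a basis of its cohomology and evaluates the bracket on that basis. Liu and Xing obtain in this way a basis of $\hh^1$ for Brauer graph algebras, under a condition on the field \cite[Section 4]{LX}. Brauer graph algebras of multiplicity one had been treated by Chaparro, Schroll and Solotar \cite{CSS}.

We give a proof that needs no resolution, no prior basis of $\hh^1(A)$ and no table of its brackets. The point is that $\fa_{N-1}$ is a Lie algebra of derivations of $\kk[t]/(t^{N+1})$, and that the center of $A$ contains $m$ copies of this ring. Restricting derivations to these subrings automatically preserves commutators. We show that the $m$ restrictions, together with one trace, determine a derivation up to an inner one. This gives:

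\begin{theorem*}
Let $\kk$ be any field, $m\geq3$ and $N\geq1$. There is an embedding of Lie algebras
$$\hh^1(A)\hookrightarrow\langle c\rangle\oplus(\fa_{N-1})^{\oplus m},$$
where $\langle c\rangle$ is one-dimensional and central. If $N\neq0$ in $\kk$, the image consists of the elements whose $m$ components in $\fa_{N-1}$ agree in Virasoro degree $0$. If $N=0$ in $\kk$, the embedding is an isomorphism.
\end{theorem*}

For $2Nm\neq0$ this is the theorem of \cite{MNPRS}. Theorem~\ref{thm:main} below also recovers its precise form \cite[Section 9.1]{MNPRS}, including the pullback description and the images of the basis elements. The results of \cite{MNPRS} in other cohomological degrees are neither used nor reproved here.

The ingredients of the proof are familiar. The reduction to derivations that vanish on the vertices is standard, see for example \cite{St}, and Lemma~\ref{lem:der} is the cocycle condition of the parallel paths method, obtained directly from the Leibniz rule. The central elements $f_j$ below appear in \cite{ST}. Restriction of derivations to the center is used for blocks in \cite{LR}. Our trace is modeled on the relation between $\hh^1$ and additive characters of the fundamental group \cite{PS}. What we add is the observation that, for $A$, these restrictions and this trace already form the embedding.

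Section~\ref{sec:HH} recalls the description of $\hh^1$ by derivations. Sections~\ref{sec:center} and~\ref{sec:der} describe the central subalgebras and the derivations of $A$. In Section~\ref{sec:lie} we construct the embedding and find its image.

\section{Hochschild cohomology in degree one}
\label{sec:HH}

The Hochschild $1$-cocycles of $A$ are the \textbf{derivations}, that is, the linear maps $D:A\to A$ with $D(xy)=D(x)y+xD(y)$. The $1$-coboundaries are the \textbf{inner derivations} $[u,-]$, for $u\in A$. On $1$-cochains, the Gerstenhaber bracket \cite{G} is by definition the commutator $DD'-D'D$.

Let $E$ be the span of the $e_j$, and let $\Der$ be the Lie algebra of derivations that vanish on $E$.

\begin{lemma}\label{lem:normal}
The Lie algebra $\hh^1(A)$ is the quotient of $\Der$ by the inner derivations that it contains.
\end{lemma}

\begin{proof}
Given any derivation $D$, put $u=\sum_iD(e_i)e_i$. Then $ue_j=D(e_j)e_j$, and
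$$e_ju=\sum_i\bigl(D(e_je_i)-D(e_j)e_i\bigr)e_i=D(e_j)e_j-D(e_j).$$
Thus $D-[u,-]$ lies in $\Der$.
\end{proof}

\section{Central subalgebras of $A$}
\label{sec:center}

\begin{notation}
The indices $i,j$ range over $\ZZ/m\ZZ$. In $A$ we put
$$f_j:=a_j\oa_j+\oa_ja_j\qquad\text{and}\qquad\varepsilon_j:=(a_j\oa_j)^N=(\oa_{j-1}a_{j-1})^N.$$
A path of positive length is \textbf{alternating} if it has the form $a_j\oa_ja_j\cdots$ or $\oa_ja_j\oa_j\cdots$ for some $j$.
\end{notation}

\begin{lemma}\label{lem:center}
The following hold for every $j$.
\begin{enumerate}
\item The element $f_j$ is central, and it annihilates $a_i$ and $\oa_i$ for $i\neq j$.
\item The element $\varepsilon_j$ is nonzero and is annihilated by every arrow.
\item The spaces $e_jAe_{j+1}$ and $e_{j+1}Ae_j$ have bases $\{f_j^sa_j\}_{0\leq s<N}$ and $\{f_j^s\oa_j\}_{0\leq s<N}$.
\item Sending $t$ to $f_j$ gives an isomorphism $\kk[t]/(t^{N+1})\cong\kk[f_j]\subseteq A$.
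\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the quotient of $\kk Q$ by the monomial relations $a_ja_{j+1}$ and $\oa_{j+1}\oa_j$ alone. The trivial and the alternating paths form a basis of $B$. Already in $B$, the element $f_j$ commutes with the $e_i$, annihilates $a_i$ and $\oa_i$ on both sides for $i\neq j$, and satisfies
$$f_ja_j=a_j\oa_ja_j=a_jf_j,\qquad f_j\oa_j=\oa_ja_j\oa_j=\oa_jf_j.$$
This proves (1).

Let $w_j=(a_j\oa_j)^N-(\oa_{j-1}a_{j-1})^N\in B$. The product of $w_j$ with an arrow, on either side, is zero or, up to sign, an alternating path of length $2N+1$. All such paths occur, as $w_ja_j$ or $-w_j\oa_{j-1}$. So the kernel of $B\to A$ is spanned by the $w_j$ and the alternating paths of length greater than $2N$. Hence the $e_j$, the $\varepsilon_j$ and the alternating paths of length less than $2N$ form a basis of $A$, and (2) follows.

The basis paths of even length are closed. Those of odd length are $f_j^sa_j$, from $j$ to $j+1$, and $f_j^s\oa_j$, from $j+1$ to $j$, where $0\leq s<N$. As $m\geq3$, these $2m$ ordered pairs of endpoints are distinct, which gives (3). Finally, $f_j^N=\varepsilon_j+\varepsilon_{j+1}\neq0$ and $f_j^{N+1}=0$, which gives (4).
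\end{proof}

\section{The derivations of $A$}
\label{sec:der}

A derivation $D\in\Der$ preserves each space $e_iAe_j$. By Lemma~\ref{lem:center}(3), there are therefore unique polynomials $p_j,q_j\in\kk[t]$ of degree less than $N$ such that
\begin{equation}\label{eq:D}
D(a_j)=p_j(f_j)\,a_j,\qquad D(\oa_j)=q_j(f_j)\,\oa_j,
\end{equation}
and these polynomials determine $D$. We write $h_j:=p_j+q_j$. Since $f_j$ is central, the Leibniz rule gives
\begin{equation}\label{eq:Df}
D(f_j)=h_j(f_j)\,f_j.
\end{equation}

\begin{lemma}\label{lem:der}
A family $(p_j,q_j)_j$ of polynomials of degree less than $N$ comes from an element of $\Der$ if and only if $Nh_j(0)$ is independent of $j$.
\end{lemma}

\begin{proof}
For any family, \eqref{eq:D} and the Leibniz rule define a derivation $D:\kk Q\to A$ that vanishes on the $e_j$. It factors through $A$ exactly when it kills the defining relations. The coefficients in \eqref{eq:D} are central, so $D$ sends a path to its class in $A$ multiplied by the sum of the coefficients of its arrows. In particular, $D$ kills the monomial relations. By Lemma~\ref{lem:center}(2), it sends $(a_j\oa_j)^N-(\oa_{j-1}a_{j-1})^N$ to
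$$N\bigl(h_j(f_j)-h_{j-1}(f_{j-1})\bigr)\varepsilon_j=N\bigl(h_j(0)-h_{j-1}(0)\bigr)\varepsilon_j,$$
and $\varepsilon_j\neq0$.
\end{proof}

\section{The Lie algebra $\hh^1(A)$}
\label{sec:lie}

\subsection{The embedding}

\begin{definition}
The Lie algebra $\fa_{N-1}$ has basis $L_0,\ldots,L_{N-1}$ and bracket
$$[L_s,L_r]=(r-s)L_{s+r},\qquad\text{where }L_n:=0\text{ for }n\geq N.$$
The element $L_s$ has \textbf{Virasoro degree} $s$. We put
$$\fg:=\langle c\rangle\oplus\bigoplus_j\fa_{N-1}(j),$$
where $c$ is central and $\fa_{N-1}(j)$ is a copy of $\fa_{N-1}$ with basis $L_s(j)$.
\end{definition}

This is the subquotient $\langle L_s\mid s\geq0\rangle/\langle L_s\mid s\geq N\rangle$ of the Virasoro algebra used in \cite{MNPRS}, written in a form that makes sense over every field. We use its usual realization $L_s=t^{s+1}\partial_t$, which identifies $\fa_{N-1}$ with the Lie algebra of derivations of $\kk[t]/(t^{N+1})$ that preserve the ideal $(t)$. Each of these derivations is $h(t)\,t\partial_t$ for a unique polynomial $h$ of degree less than $N$, and its coefficient of $L_0$ is $h(0)$.

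By \eqref{eq:Df} and Lemma~\ref{lem:center}(4), each $D\in\Der$ restricts to the derivation $h_j(t)\,t\partial_t$ of $\kk[f_j]\cong\kk[t]/(t^{N+1})$. We may thus define a linear map
$$\Phi:\Der\longrightarrow\fg,\qquad\Phi(D):=\Bigl(\tau(D)\,c,\ \bigl(D|_{\kk[f_j]}\bigr)_j\Bigr),\qquad\text{where }\ \tau(D):=\sum_jp_j(0).$$

\begin{prop}\label{prop:Phi}
The map $\Phi$ is a Lie algebra homomorphism, and $\Phi(D)=0$ if and only if $D$ is inner.
\end{prop}

\begin{proof}
Restriction preserves commutators. By \eqref{eq:Df}, $D$ acts on the line $e_jAe_{j+1}/f_je_jAe_{j+1}$, and it does so by the scalar $p_j(0)$. So $\tau$ is the trace of the action on the direct sum of these lines, and it vanishes on commutators. Hence $\Phi$ is a homomorphism.

Suppose that $D=[u,-]$ lies in $\Der$. Then $D$ vanishes on the center. If $\mu_j$ is the coefficient of $e_j$ in $u$, then the coefficient of $a_j$ in $[u,a_j]$ is $p_j(0)=\mu_j-\mu_{j+1}$. These scalars sum to zero, so $\Phi(D)=0$.

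Conversely, suppose that $\Phi(D)=0$, that is, $q_j=-p_j$ for all $j$ and $\sum_jp_j(0)=0$. The second condition lets us choose scalars $\lambda_j$ with $\lambda_j=\lambda_{j+1}+p_{j+1}(0)$ for all $j\in\ZZ/m\ZZ$. Put
$$u_j:=\lambda_j+p_j(f_j)\qquad\text{and}\qquad u:=\sum_ju_je_j.$$
The $u_j$ are central. Since $f_{j+1}$ annihilates $a_j$ and $\oa_j$, the element $u_{j+1}$ multiplies both arrows by $\lambda_{j+1}+p_{j+1}(0)=\lambda_j$. Therefore
$$[u,a_j]=(u_j-u_{j+1})a_j=p_j(f_j)a_j,\qquad[u,\oa_j]=(u_{j+1}-u_j)\oa_j=-p_j(f_j)\oa_j.$$
As $u$ also commutes with the $e_j$, we conclude that $D=[u,-]$.
\end{proof}

\subsection{The image}

Let $\fp\subseteq\fg$ consist of the elements in which $L_0(0),\ldots,L_0(m-1)$ all have the same coefficient. Equivalently, $\fp$ is the pullback of the $m$ projections
$$\langle c\rangle\oplus\fa_{N-1}(j)\twoheadrightarrow\langle c,L_0\rangle$$
onto the two-dimensional abelian Lie algebra, each of which kills the positive Virasoro degrees.

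To compare with \cite{MNPRS}, consider the following elements of $\Der$, which exist by Lemma~\ref{lem:der}. Arrows that are not listed are sent to zero, and $1\leq s\leq N-1$:
$$\varphi_{1,0}:a_i\mapsto a_i\ \ (\text{all }i),\qquad\psi_{1,0}:\oa_i\mapsto-\oa_i\ \ (\text{all }i),\qquad E_{1,j,s}:a_j\mapsto a_j(\oa_ja_j)^s.$$
They represent the classes of the same names in \cite{MNPRS}. When $2\neq0$ in $\kk$, we also put $C:=\frac12(\varphi_{1,0}+\psi_{1,0})$ and $E_0:=\frac12(\varphi_{1,0}-\psi_{1,0})$.

\begin{thm}\label{thm:main}
Let $\kk$ be any field, $m\geq3$ and $N\geq1$. Then $\Phi$ induces an embedding of Lie algebras $\hh^1(A)\hookrightarrow\fg$.
\begin{enumerate}
\item If $N\neq0$ in $\kk$, its image is the pullback $\fp$. If $N=0$ in $\kk$, its image is $\fg$.
\item If $2Nm\neq0$ in $\kk$, the classes of $C$, $E_0$ and the $E_{1,j,s}$ form a basis of $\hh^1(A)$, and
$$C\mapsto c,\qquad E_0\mapsto\sum_jL_0(j),\qquad E_{1,j,s}\mapsto L_s(j)$$
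defines an isomorphism of Lie algebras from $\hh^1(A)$ onto $\fp\subseteq\fg$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:normal} and Proposition~\ref{prop:Phi} give the embedding.

(1) By Lemma~\ref{lem:der}, an element $\bigl(zc,(h_j(t)\,t\partial_t)_j\bigr)$ of $\fg$ can lie in the image only if $Nh_j(0)$ is independent of $j$. When this holds, the same lemma provides a preimage: take $p_0=z$, $p_j=0$ for $j\neq0$, and $q_j=h_j-p_j$ for all $j$. The condition defines $\fp$ if $N\neq0$ in $\kk$, and is vacuous otherwise.

(2) From the definition of $\Phi$ we have
$$\Phi(C)=\tfrac m2\,c,\qquad\Phi(E_0)=\tfrac m2\,c+\sum_jL_0(j),\qquad\Phi(E_{1,j,s})=L_s(j).$$
These elements form a basis of $\fp$, which proves the first claim. For $(zc,x)\in\fp$, let $\ell(x)$ be the common coefficient of the $L_0(j)$ in $x$. Since $c$ is central and both $z$ and $\ell$ vanish on brackets, the map
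$$(zc,x)\longmapsto\Bigl(\bigl(\tfrac2m z-\ell(x)\bigr)c,\ x\Bigr)$$
is an automorphism of the Lie algebra $\fp$. Its composite with $\Phi$ is the stated map.
\end{proof}

\end{document}
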